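# Arctic curves in the six-vertex model with partial domain wall boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give exact results for the six-vertex model on a rectangle with three domain wall sides and one free side. For all weights with $\Delta<1$ and $a\neq b$, we determine the free energy and the arctic curve whenever the aspect ratio is at least an explicit threshold, and we prove that this threshold is sharp. At $\Delta=0$ we determine the arctic curve and the density profiles for all weights and all aspect ratios.

## I. Introduction

The six-vertex model is a basic example of a system whose bulk remembers its boundary [1]. Its configurations are families of lattice paths, and conservation of paths lets the boundary impose order at macroscopic distances. With domain wall boundary conditions (DWBC) the partition function is a determinant [2] and the free energy is known [3]. For $\Delta=(a^2+b^2-c^2)/2ab<1$ the corners of the lattice freeze, and the boundary of the frozen regions is called the arctic curve.

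For DWBC this curve was first found at $\Delta=0$ [4]. It was predicted for all $\Delta<1$ in [5], and rederived by the tangent method in [6]. Proofs followed for $a=b=c$ [7] and recently for $a,b\le c$ [8, 9]; Ref. [8] also reports an unpublished argument for general weights. The full limit shape at $a=b=c$ was obtained in [10].

Lyberg, Korepin, Ribeiro and Viti [11] simulated three variants of DWBC. With a reflecting end or half-turn symmetry they could compare their data with the DWBC curve, and the reflecting end was later treated analytically [12]. With partial domain wall boundary conditions (pDWBC), where one side of a rectangle is free, they observed phase separation and asked for the limiting shapes. The known determinant for pDWBC [13] has positive weights only for $\Delta\ge1$, where it was analyzed in [14, 15]. For $\Delta<1$ we know of no earlier formula for the arctic curve, even a heuristic one.

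Here we obtain such formulas and prove them. We combine three existing ideas:

- Reflection in a free boundary, as used for lozenge tilings [16].
- A Yang–Baxter argument of the kind that proves refined Cauchy identities [17].
- The tangent method in its variational form [6, 18].

We apply the last of these to a thin macroscopic layer of paths instead of a single path. This requires neither stochastic monotonicity nor uniqueness of the limit shape.

Sec. II introduces the height function. Sec. III states the result for general $\Delta$, and Sec. IV proves it. Sec. V solves the case $\Delta=0$, and Sec. VI gives our conclusions. Appendices A and B prove the variational principle and the formula for the partition function.

## II. Height function and variational principle

*Model and weights.* The lattice has $N$ rows and $M=\lceil mN\rceil$ columns, with $m\ge1$. Paths move up and to the right. They may touch at a vertex but may not share an edge. As in [11], $a_2$ is the empty vertex and $a_1$ carries two paths. The vertices $b_2$ and $b_1$ carry a straight horizontal and a straight vertical path, and the turns are of type $c$.

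With pDWBC one path enters each row from the left. All paths leave through the top, at arbitrary columns $x_1<\dots<x_N$. General positive weights reduce to $a,b,c$ and a factor $\tau^{x_1+\dots+x_N}$. Except in Sec. V we take $\tau=1$, the case simulated in [11].

Reflecting the arrows in a vertical line exchanges $a$ and $b$ and inverts $\tau$. For $a\ne b$ we may therefore assume $b<a$ and write
$$a:b:c=s(\gamma+u):s(\gamma-u):s(2\gamma),\qquad 0<u<\gamma .$$
The function $s$, and a second function $\vartheta$ needed below, depend on the regime.

| regime | $s(t)$ | $\vartheta(t)$ |
|---|---|---|
| $\Delta=-\cos2\gamma$, $0<\gamma<\pi/2$ | $\sin t$ | $\sin(\pi t/2\gamma)$ |
| $\Delta=-1$ | $t$ | $\sin(\pi t/2\gamma)$ |
| $\Delta=-\cosh2\gamma$ | $\sinh t$ | $\theta_1(\pi t/2\gamma)$, nome $e^{-\pi^2/2\gamma}$ |

The function
$$r(t)=\log\frac{s(\gamma-t)}{s(\gamma+t)}$$
is odd and strictly decreasing on $(-\gamma,\gamma)$. A vertex *has parameter* $v$ if its weights are $1$, $e^{r(v)}$, $s(2\gamma)/s(\gamma+v)$. We write $Z_N$ for the partition function in this normalization, that is, divided by $a^{MN}$.

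*Height function.* The height $H$ is defined on faces, and increases by one when a path is crossed upwards or leftwards. We rescale all lengths and heights by $N$. A Lipschitz function $h$ is *admissible* if
$$\sigma(h)=(\xi,\zeta)=(h_y,-h_x)\in[0,1]^2 .$$
Here $\xi$ and $\zeta$ are the densities of occupied horizontal and vertical edges. On $[0,m]\times[0,1]$, pDWBC mean $h(0,y)=y$ and $h(x,0)=h(m,y)=0$.

The following variational principle is standard [19]. Since we need it for all weights, Appendix A gives a proof.

**Lemma 1.** There are bounded functions $S_v$ on $[0,1]^2$, with $S_v(\xi,0)=S_v(0,\xi)=\xi r(v)$, for which the following holds. Cut a rectangle into finitely many rectangles, each with its own parameter $v$, and put $I(h)=\int S_v(\sigma(h))$.

Let $W_N(h,\delta)$ be the weight of the configurations with $|H/N-h|\le\delta$. Let $W_N^0(h,\delta)$ be the weight of those that also equal $\lfloor Nh\rfloor$ on the boundary. Then for admissible $h$ and any $\delta_0>0$,
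$$\lim_{\delta\to0}\limsup_{N}\frac{\log W_N(h,\delta)}{N^2}\le I(h)\le\liminf_N\frac{\log W^0_N(h,\delta_0)}{N^2}.$$

It follows that $I$ is upper semicontinuous. By compactness, $N^{-2}\log Z_N\to\max I$, and $H/N$ is close to the set of maximizers outside an event of probability exponentially small in $N^2$. The lattice symmetries give
$$S_v(\xi,\zeta)=S_v(1-\zeta,1-\xi)=r(v)+S_{-v}(1-\xi,\zeta).\tag{1}$$

*Dilute paths.* For $-\gamma<t<v$ put $t^*=v-t-\gamma$ and
$$\ell_t(\xi,\zeta)=\xi\,r(t)+\zeta\,r(t^*),\qquad L_v=\inf_t\ell_t .$$
Then
$$\partial_t\ell_t=r'(t)\,\big(\xi-\psi(t)\zeta\big),\qquad \psi(t)=\frac{s(\gamma-t)\,s(\gamma+t)}{s(v-t)\,s(2\gamma-v+t)} .\tag{2}$$
Since $s'/s$ decreases on $(0,2\gamma)$, we have $\psi'>0$, and $\psi$ runs from $0$ to $\infty$. The infimum is thus attained where $\xi=\psi(t)\zeta$. On the two axes $L_v=S_v$.

**Lemma 2.** We have $S_v\le L_v$ and $|S_v(\sigma)|\le C|\sigma|$. If $\xi,\zeta>0$, then $S_v(\varepsilon\xi,\varepsilon\zeta)/\varepsilon\to L_v(\xi,\zeta)$ as $\varepsilon\to0$.

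*Proof.* Give each occupied horizontal edge the factor $e^{-r(t)}$ and each occupied vertical edge the factor $e^{-r(t^*)}$. The straight vertices then have weights $p=e^{r(v)-r(t)}$ and $p^*=e^{r(v)-r(t^*)}$, where
$$1-p=\frac{s(2\gamma)\,s(v-t)}{s(\gamma-t)\,s(\gamma+v)},$$
and likewise for $p^*$. Hence the product of the two turn weights is $(1-p)(1-p^*)$.

The two kinds of turn alternate along a row. On an $n\times n$ square we may therefore give them the weights $1-p$ and $1-p^*$, at a cost $e^{O(n)}$. A single path is now a Markov chain. The vertex $a_1$ has weight $e^{-r(t)-r(t^*)}$, which is less than one because $t+t^*<0$. So the weights are substochastic, their total is at most $e^{O(n)}$, and $S_v\le\ell_t$. The bound $S_v(\sigma)\ge-C|\sigma|$ holds because empty vertices have weight one.

The chain moves in the mean direction $\xi/\zeta=(1-p^*)/(1-p)=\psi(t)$. By the law of large numbers, single paths with displacement $n(\xi,\zeta)$ have total original weight at least $e^{nL_v(\xi,\zeta)-o(n)}$. Fix a large $n$, and concatenate such pieces along the level lines of a linear height function with $\sigma=\varepsilon(\xi,\zeta)$. For small $\varepsilon$ the resulting paths do not meet, which gives the matching lower bound. ∎

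## III. Six-vertex model with pDWBC on a long lattice

*The free energy and the arctic curve.* Define
$$\varphi(z)=\log\frac{\vartheta(u-z)\,s(2\gamma-u-z)}{s(u-z)\,\vartheta(u+z)} .$$
This function is analytic on $[0,\gamma]$, with $\varphi(0)=r(u-\gamma)>0$ and $\varphi(\gamma)=0$. Put
$$
\begin{aligned}
\Phi_{SE}&=x\,r(z)+y\,r(u-z-\gamma)-\varphi(z), &&0<z<u,\\
\Phi_{SW}&=x\,r(z)+y\,r(z-u-\gamma)-\varphi(z), &&u<z<\gamma,\\
\Phi_{NW}&=-x\,r(z)+y\,r(z+u-\gamma)-\varphi(z), &&0<z<\gamma .
\end{aligned}\tag{3}
$$
In each case the equations $\partial_z\Phi=\partial_z^2\Phi=0$ are linear in $(x,y)$ and define an arc. The NW, SW and SE arcs join the points $(x_T,1)$, $(0,y_L)$, $(x_B,0)$, $(m_*,1)$ in this order. Writing $Dg=g'/g$,
$$x_T=\frac{Ds(u)-D\vartheta(u)}{Ds(\gamma)},\qquad y_L=\frac{\varphi'(\gamma)}{r'(u)},\qquad x_B=\frac{\varphi'(u)}{r'(u)},$$
$$m_*=\frac{Ds(2\gamma-u)+D\vartheta(u)}{Ds(\gamma)} .\tag{4}$$

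**Theorem 1.** Let $\Delta<1$ and $b<a$.

(i) The limit $\mathcal F(m)=\lim N^{-2}\log Z_N$ exists, and
$$\mathcal F(m)\le\mathcal F_*:=\frac{\varphi(u)}2=\frac12\log\frac{\vartheta'(0)\,s(2\gamma-2u)}{\vartheta(2u)} .$$
Equality holds if and only if $m\ge m_*$.

(ii) Let $m\ge m_*$. Every maximizer equals $0$, $y$ and $y-x$ in the regions cut off by the SE, SW and NW arcs, respectively. None of these identities extends to a neighbourhood of any point of the corresponding arc.

(iii) For $m<m_*$, every maximizer still equals $0$ and $y-x$ on the parts of the SE and NW regions that lie in the rectangle.

By Lemma 1, part (ii) has the following meaning, outside an event of probability exponentially small in $N^2$. In the three regions, all but an arbitrarily small fraction of the vertices are of type $a_2$, $b_2$ and $a_1$, respectively. In any disc centred on an arc, a positive fraction of the vertices is not of the corresponding type.

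For $|\Delta|<1$ the threshold reads
$$m_*=\tan\gamma\left(\cot(2\gamma-u)+\frac{\pi}{2\gamma}\cot\frac{\pi u}{2\gamma}\right).$$
At $\Delta=0$ it equals $(a+b)/(a-b)$.

*The partition function.* Let $F_\lambda(u_1,\dots,u_N)$ be the partition function of $N$ rows with parameters $u_i$, when the paths leave through the set of columns $\lambda$. It does not depend on the width of the lattice.

Now attach $k$ extra columns on the left, with parameter $u_i+v_j-\gamma$ in row $i$ and extra column $j$. Let $G_\lambda(u_1,\dots,u_N;v_1,\dots,v_k)$ be the partition function when one path leaves through each extra column and the other paths leave through $\lambda$.

**Lemma 3.** For $u_i,v_j\in(0,\gamma)$, the sum
$$\mathcal C=\sum_\lambda G_\lambda(u_1,\dots,u_N;v_1,\dots,v_k)\,F_\lambda(v_{k+1},\dots,v_N)$$
is the same for all $0\le k\le N$. Uniformly in the parameters,
$$\mathcal C=e^{O(N)}\prod_{i,j}\frac{s(2\gamma-u_i-v_j)}{\vartheta(u_i+v_j)}\prod_{i<j}\frac{\vartheta(u_i-u_j)\,\vartheta(v_i-v_j)}{s(u_i-u_j)\,s(v_i-v_j)} .\tag{5}$$
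If the parameters stay in a compact subset of $(0,\gamma)$, there is $m_0$ such that the sets $\lambda\subset[1,m_0N]$ contribute at least half of $\mathcal C$ for large $N$.

The proof is in Appendix B. Take $k=0$ and $v_i=u_i$. For $\lambda\subset[1,M]$ we have
$$\sum F_\lambda^2\le\Big(\sum F_\lambda\Big)^2\le2^M\sum F_\lambda^2 .$$
So on a long lattice the pDWBC partition function is $e^{O(N)}\mathcal C^{1/2}$. In particular $\mathcal F(m)=\mathcal F_*$ for large $m$. Since $\mathcal F$ is nondecreasing, $\mathcal F(m)\le\mathcal F_*$ for all $m$.

If we add $\varepsilon N$ rows of parameter $z\in(0,\gamma)$ to a long lattice, (5) shows that the free energy becomes
$$\mathcal F_*+\varepsilon\varphi(z)+O(\varepsilon^2).\tag{6}$$

## IV. The tangent method for a layer of paths

*Three frames.* To treat the three arcs together, we pass from $h$ to a function $f$ of new coordinates $(X,Y)$.

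| frame | $f$ | $(X,Y)$ | $v$ | $t_0$ | free side |
|---|---|---|---|---|---|
| SE | $h$ | $(x,y)$ | $u$ | $0$ | top |
| SW | $y-h$ | $(m-x,y)$ | $-u$ | $-\gamma$ | top |
| NW | $h-y+x$ | $(y,x)$ | $u$ | $u-\gamma$ | right |

From now on, directions refer to the frame, and $m$ is large. In each frame $f$ is admissible on a rectangle $R$, vanishes on the bottom side and equals $Y$ on the left side. Put $J(f)=\int S_v(\sigma(f))$. By (1), $J=I$ in the SE and NW frames, and $J=I-m\,r(u)$ in the SW frame.

Let $e$ be the top right corner of $R$. Let $\Omega(f)$ be the closure of $\{f>0\}$, with $e$ added in the SW frame. For a compact set $\Omega$ put $K_\Omega(t)=\max_\Omega(X-\psi(t)Y)$. For $t_0<t\le v$ define
$$A_t(f)=\ell_{t_0}(e)+\int_{t_0}^t r'(t')\,K_{\Omega(f)}(t')\,dt' .\tag{7}$$

In the SE and NW frames, $\ell_{t_0}$ is constant on the free side. In the SW frame, (7) means the limit $t_0\downarrow-\gamma$. This limit is finite, because $m-\psi\le K_\Omega\le m$ bounds the derivative of (7) with respect to $t_0$.

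*Adding and removing a layer.* Enlarge $R$ by a strip of thickness $\varepsilon$ and parameter $t$ along the bottom. In the SW frame, also add a strip of thickness $\varepsilon$ and parameter $v$ along the right side.

The boundary values are as follows. We require $f_\varepsilon=Y+\varepsilon$ on the left, and $f_\varepsilon=0$ on the outer edges of the strips and on the right side in the SE frame. In the NW frame the values on the top side are raised by $\varepsilon$. The free side stays free. Let $J_\varepsilon$ be the functional of this enlarged problem.

**Lemma 4.**

(a) Given $f$ and $\delta>0$, for all small $\varepsilon$ there is $f_\varepsilon$ with $J_\varepsilon(f_\varepsilon)\ge J(f)+\varepsilon(A_t(f)-\delta)$. In the SE frame we assume that $m$ is large compared with the support of $f$.

(b) Every $f_\varepsilon$ satisfies $J_\varepsilon(f_\varepsilon)\le J((f_\varepsilon-\varepsilon)_+)+C\varepsilon$. If $(f_\varepsilon-\varepsilon)_+\to f$ uniformly, then $C$ can be replaced by $A_t(f)+o(1)$.

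(c) $J(f)\le J((f-\varepsilon)_+)+\varepsilon(A_v(f)+o(1))$.

*Proof.* We assume $-\gamma<t_0<t<v$. The limiting cases follow by letting $t\uparrow v$ or $t_0\downarrow-\gamma$ at the end.

Let $\Gamma$ be an up-right curve from the origin to a point $p$. Its *action* is $r(t)$ times the length of its initial run along the bottom, plus $\int L_v(dX,dY)$ over the rest. We claim that
$$\text{action}(\Gamma)\le\ell_{t_0}(p)+\int_{t_0}^t r'(t')\,K_\Gamma(t')\,dt' ,\tag{8}$$
with equality if $\Gamma$ is convex and $\psi(t_0)\le dX/dY\le\psi(t)$ after the initial run.

To prove (8), take a partition $t=q_0>\dots>q_n=t_0$. Choose $p_i\in\Gamma$ maximizing $X-\psi(q_i)Y$. These points occur in order along $\Gamma$, after the initial run. Bound the piece ending at $p_i$ by $\ell_{q_i}$ of its displacement, and the final piece by $\ell_{q_n}$ of its displacement. The total is
$$\ell_{t_0}(p)+\sum_{i<n}(\ell_{q_i}-\ell_{q_{i+1}})(p_i).$$
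By (2) this tends to the right side of (8). In the convex case, the slopes between $p_{i-1}$ and $p_i$ lie between $\psi(q_i)$ and $\psi(q_{i-1})$. The total error then tends to zero.

*Parts (b) and (c).* Since $S_v(0)=0$,
$$J_\varepsilon(f_\varepsilon)=J((f_\varepsilon-\varepsilon)_+)+J_\varepsilon(\min(f_\varepsilon,\varepsilon)).$$
By Lemma 2 and the coarea formula, the last term is at most the integral, over levels in $(0,\varepsilon)$, of $\int L$ along the level line. Almost every level line is an up-right curve from the left side to the free side. The integrals along these curves are bounded above, which gives the constant $C$.

Project a level line onto $R$, and call the result $\Gamma$. The strips are thin, so $\int L$ along the line is at most $\text{action}(\Gamma)+o(1)$. In the SW frame, extend $\Gamma$ horizontally to $e$. This increases the action, since $r(v)>0$ there.

For each $j$ and all small $\varepsilon$, the curve $\Gamma$ passes below every point of $\{f\ge1/j\}$. Hence $K_\Gamma\ge K_{\Omega(f)}-o(1)$, uniformly over the levels. Since $r'<0$, (8) proves (b). The same argument without strips proves (c).

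*Part (a).* Write $K=K_{\Omega(f)}$ and
$$Y_*(X)=\max_{t_0\le t'\le t}\frac{X-K(t')}{\psi(t')} .$$
The set $\Omega(f)$ lies above this convex graph, and touches each of the lines that define it. Let $\Gamma$ follow the bottom side and then the graph, until it leaves $R$. Then $K_\Gamma=K$ on $[t_0,t]$.

In the SE and NW frames, $\Gamma$ leaves through the free side, so by (8) its action is $A_t(f)$. In the SW frame it leaves through the right side, and we continue it vertically to $e$. Its action then tends to $A_t(f)$ as $t_0\downarrow-\gamma$.

For small $d>0$ define the *layer*
$$\chi=\min\{1,\max\{0,\,2+(Y-Y_*(X))/d\}\}.$$
It equals one in a neighbourhood of $\Omega(f)$. On $R$ put $f_\varepsilon=f+\varepsilon\chi$. On the strips, let $f_\varepsilon$ be the smaller of two numbers: the value of $\varepsilon\chi$ at the nearest point of $R$, and the distance to the outer edges of the strips.

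For small $\varepsilon$ this function is admissible and has the required boundary values. On the strips its slopes lie on the axes, where $S=L$. On $R$, Lemma 2 gives
$$\int S_v(\varepsilon\sigma(\chi))=\varepsilon\int L_v(\sigma(\chi))+o(\varepsilon).$$
The level lines of $\chi$ are translates of the graph by at most $2d$. The coarea formula now gives (a). ∎

*Proof of Theorem 1.* In the rest of this section, a maximizer is a function $h$ of bounded support with $I(h)=\mathcal F_*$. Put
$$
\begin{aligned}
\text{SE:}\quad&t=z, &&B_t=\varphi(z),\\
\text{SW:}\quad&t=-z, &&B_t=\varphi(z)-r(u)-m\,r(z),\\
\text{NW:}\quad&t=u+z-\gamma, &&B_t=\varphi(z).
\end{aligned}
$$
We show that $A_t(f)=B_t$ for every maximizer. The difference $A_t-B_t$ does not change when $m$ is increased. We may therefore take $m$ to be a large integer, depending on $h$ and $z$. We take $\varepsilon$ rational.

**Step 1. Every maximizer has $A_v\ge B_v$.** The function $(f-\varepsilon)_+$ again satisfies pDWBC, on a smaller rectangle. With $n$ rows in rescaled units, $I\le n^2\mathcal F_*$. In the SE, SW and NW frames, $J((f-\varepsilon)_+)$ is therefore at most
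$$(1-\varepsilon)^2\mathcal F_*,\qquad(1-\varepsilon)^2\mathcal F_*-(m-\varepsilon)(1-\varepsilon)r(u),\qquad\mathcal F_*,$$
respectively. Lemma 4(c) gives the claim.

In the NW frame it follows that $(1,0)\notin\Omega(f)$. Otherwise $K\equiv1$, and $A_v=r(u)<0=B_v$.

**Step 2. In the SE and SW frames, $A_t\le B_t$ for every maximizer, with equality for at least one.** The enlarged problem is pDWBC with extra rows of parameter $z$. By (1) and (6),
$$\max J_\varepsilon=\max J+\varepsilon B_t+O(\varepsilon^2).$$
Lemma 4(a) gives $A_t\le B_t$.

Now let $f_\varepsilon$ maximize $J_\varepsilon$. By the first part of Lemma 4(b) and upper semicontinuity, a subsequence of $(f_\varepsilon-\varepsilon)_+$ converges to a maximizer. By the second part, this maximizer has $A_t\ge B_t$.

**Step 3. The same holds in the NW frame.** For $t=v$ the enlarged problem is pDWBC itself, so the argument of Step 2 applies. With Step 1, it gives $A_v=0$ for every maximizer.

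For $t<v$ we use Lemma 3 with $(n+\varepsilon)N$ rows of parameter $u$, and $k=\varepsilon N$. Take $v_1=\dots=v_k=z$, and let the other $v_j$ equal $u$. The extra columns of $G_\lambda$ then have parameter $t$. For $n=1+O(\varepsilon)$, (5) gives
$$\lim N^{-2}\log\mathcal C=2n^2\mathcal F_*+\varepsilon\big(\varphi(u)+\varphi(z)\big)+O(\varepsilon^2).\tag{9}$$

First take $n=1-\varepsilon$. Restrict $\lambda$ to $[1,mN]$, as Lemma 3 allows, and use $\sum G_\lambda F_\lambda\le\sum G_\lambda\sum F_\lambda$. This yields
$$\max J_\varepsilon\ge\mathcal F_*+\varepsilon\varphi(z)-O(\varepsilon^2).$$
As in Step 2, some maximizer has $A_t\ge B_t$.

For the opposite inequality take $n=1$. From a given maximizer $h$, we construct both factors $G_\lambda$ and $F_\lambda$ with the same $\lambda$. Let $\chi$ and $\chi'$ be the NW layers for $t$ and for $v$, with the same small $d$. They agree on the free side $X=1$, because
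$$Y_*(1)=\frac{1-K(t_0)}{\psi(t_0)}$$
does not depend on $t$. This number is positive by Step 1, so both layers vanish near the corner $(1,0)$.

For $F_\lambda$, add the layer $\chi'$ to $h$. In the original coordinates this gives a function on $[-\varepsilon,m]\times[0,1]$ with $I\ge\mathcal F_*-\delta\varepsilon$. Each of its new columns carries a path at the top.

For $G_\lambda$, first apply Lemma 4(a) in the SW frame with $t=v$, using a layer $\chi_{SW}$. By Steps 1 and 2, this gives a function on $[-\varepsilon,m]\times[-\varepsilon,1]$ with
$$I\ge\mathcal F_*+\varepsilon(\varphi(u)-\delta).$$
Each new column carries a path at the top, and the remaining exits are those of $h$.

On the old rectangle, the NW function of this configuration is $f+\varepsilon(1-\chi_{SW})$. We have $\chi_{SW}<1$ only where $h=y$, that is, where $f=x$. So the new NW function is positive only within distance $O(\varepsilon)$ of $\Omega(f)$, where $\chi=1$. We can therefore add the layer $\chi$ to it, together with a strip of columns of parameter $t$. This gains at least $\varepsilon(A_t(f)-\delta)$. Each of these extra columns carries a path at the top, as $G_\lambda$ requires.

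The two constructions have the same exits on $[-\varepsilon,m]$. By Lemma 1, the limit in (9) is at least
$$2\mathcal F_*+\varepsilon\big(\varphi(u)+A_t(f)-3\delta\big).$$
Hence $A_t(f)\le\varphi(z)=B_t$.

**Step 4. All maximizers have $A_t=B_t$.** Let $f$ be any maximizer, and let $g$ be one with $A_t(g)=B_t$. Locality of $J$ gives
$$J(\max(f,g))+J(\min(f,g))=J(f)+J(g).$$
So $\max(f,g)$ is a maximizer too. Its function $K$ is the maximum of those of $f$ and $g$.

By Steps 1–3, all three maximizers have the same value of $A_v$. Since $r'<0$, (7) forces their continuous functions $K$ to coincide. Thus $A_t(f)=B_t$.

**Step 5. The arcs and the threshold.** Differentiating (7) gives $r'K=\partial_tB_t$. By (2), the line $\partial_t(\ell_t-B_t)=0$ supports $\Omega(f)$. In the original coordinates this line is $\partial_z\Phi=0$, with $\Phi$ as in (3).

Any point of contact satisfies $K'=-\psi'Y$. It is therefore the point $\partial_z\Phi=\partial_z^2\Phi=0$. So each arc lies in $\Omega(f)$, and $f$ vanishes beyond it. In the SW frame the contact point is analytic in $t$ and tends to the bottom side as $t\to v$. It can equal the added corner $e$ only for isolated $t$, so the arc lies in the closure of $\{f>0\}$.

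The endpoints at $z=u$ and $z=\gamma$ follow from the poles of $r'$. At $y=1$, both $\Phi_{SE}$ and $\Phi_{NW}$ are odd in $z$. Hence these arcs reach the top at $z=0$, and $\partial_z\Phi=0$ gives $m_*$ and $x_T$. The NW region is nonempty by Step 1, and the SW region is nonempty because $\varphi$ is not constant.

We have shown that the support of every maximizer extends exactly to $x=m_*$. Since $\mathcal F(m)$ is attained for each $m$, this proves (i) and (ii).

For (iii), let $h$ maximize $I$ on $[0,m]\times[0,1]$, extend it by zero, and let $I(h_*)=\mathcal F_*$. Then $I(\min(h,h_*))\le I(h)$. By locality, $I(\max(h,h_*))=\mathcal F_*$. Now apply (ii) to the inequality $(y-x)_+\le h\le\max(h,h_*)$. ∎

## V. Six-vertex model with pDWBC at $\Delta=0$

*Model and notation.* We now allow any $a$, $b$, $\tau$ and $m>1$. Put $\beta=b/a$ and $\varrho=\tau\beta$. By reflection we may assume $\varrho\le1$. Define
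$$\kappa=\frac{\varrho-1}{\varrho+1},\qquad \bar m=\min\Big(m,\frac1{|\kappa|}\Big),\qquad \alpha_\pm=\frac{\bar m-\kappa\pm\sqrt{(1-\kappa^2)(\bar m^2-1)}}2 .$$
Let $P(w)=\frac12+\kappa(w-\bar m/2)$ and $Q(w)=\sqrt{(w-\alpha_-)(w-\alpha_+)}$, with $Q\sim w$ at infinity. Put
$$E(w)=\frac1\varrho\,\frac{Q+P}{Q-P},\qquad\Psi(w)=\frac{E}{E-1}-\frac{\beta^2E}{1+\beta^2E}.$$

*The arctic curve and the density profiles.*

**Theorem 2.** The function $H/N$ converges uniformly, in probability, to a deterministic limit. For $0<y<1$, the equation
$$x=w-(1-y)\Psi(w)\tag{10}$$
has at most one root with $\operatorname{Im}w>0$. If such a root exists, the densities of occupied vertical and horizontal edges are
$$\zeta=-\frac1\pi\arg E(w),\qquad\xi=-\frac1\pi\arg\frac{E(w)-1}{1+\beta^2E(w)},\tag{11}$$
and both lie in $(0,1)$. Elsewhere both densities are $0$ or $1$. The arctic curve is the closure of
$$x=w-\frac{\Psi(w)}{\Psi'(w)},\qquad y=1-\frac1{\Psi'(w)},\qquad w\in\mathbb R\setminus[\alpha_-,\alpha_+].\tag{12}$$

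*Proof.* For rows with weights $(1,\beta_i,c_i)$ and $c_i^2=1+\beta_i^2$, Tokuyama's formula [20] reads
$$F_\lambda=\prod_ic_i\prod_{i<j}(1+\beta_i\beta_j)\;s_\lambda(\beta_1,\dots,\beta_N).\tag{13}$$
Here $s_\lambda$ is the Schur polynomial of the partition with parts $x_i-i$. The exits therefore have a law proportional to $\varrho^{\sum x_i}\prod_{i<j}(x_j-x_i)$.

By the large deviation principle for discrete Coulomb gases [21], their density converges to the unique maximizer of
$$\frac12\iint\log|x-x'|\,\rho(x)\rho(x')\,dx\,dx'+\log\varrho\int x\rho(x)\,dx$$
among densities $0\le\rho\le1$ of mass one on $[0,m]$. This equilibrium problem also arises for the L-shaped domain [22]. We verify that its solution satisfies
$$E(w)=\exp\int\frac{\rho(x)\,dx}{w-x}.$$

We have $Q^2-P^2=(1-\kappa^2)w(w-\bar m)$, so $E$ has no zeros or poles off the real axis. Also $E=1+1/w+O(w^{-2})$ at infinity, and $P>0$ on $[0,\bar m)$. On the upper side of the real axis, $\varrho E$ therefore lies:

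- in $(-1,0)$ on $(0,\alpha_-)$;
- on the lower unit semicircle on $(\alpha_-,\alpha_+)$;
- in $(-\infty,-1)$ on $(\alpha_+,\bar m)$;
- in $(0,\infty)$ outside $[0,\bar m]$.

If $\bar m<m$, then $\alpha_+=\bar m$, and $\varrho E<1$ to the right of this point. Thus $\rho=-\pi^{-1}\arg E$ is an allowed density. The effective potential has derivative $\log|\varrho E|$. It is constant on $(\alpha_-,\alpha_+)$, larger where $\rho=1$, and smaller where $\rho=0$ in $[0,m]$. These are the conditions for the maximum.

We pass to the interior by the method that [24] uses for fixed exits. It rests on two results of Bufetov and Gorin [23, Theorems 4.2 and 5.1]. Given $\rho$, define $U$ near $1$ by $U(1)=0$ and by requiring that $tU'(t)+t/(t-1)$ be the inverse function of $\exp\int\rho(x)dx/(w-x)$. If the rescaled points of $\lambda$ are bounded and converge to $\rho$, then for each fixed $k$, uniformly for $t_i$ near $1$,
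$$\frac1N\log\frac{s_\lambda(t_1,\dots,t_k,1^{N-k})}{s_\lambda(1^N)}\to\sum_iU(t_i).$$
Conversely, if $\lambda$ is random and the expectation of this ratio has these asymptotics, then its rescaled points converge in probability to $\rho$.

Condition on $\lambda$, and let $\mu$ be the set of occupied vertical edges above row $n=\lfloor yN\rfloor$. By (13),
$$\mathbb E\,\frac{s_\mu(t_1,\dots,t_n)}{s_\mu(1^n)}=\frac{s_\lambda(t_1,\dots,t_n,1^{N-n})}{s_\lambda(1^N)}\prod_{i\le n}\left(\frac{1+\beta^2t_i}{1+\beta^2}\right)^{N-n}.$$
Hence $\mu$ has a limiting density $\zeta(\cdot,y)$. For large $x$ it satisfies
$$\exp\int\frac{\zeta(x',y)\,dx'}{x-x'}=E(w),$$
where $w$ solves (10). The heights are Lipschitz, so they converge uniformly.

Since $0\le\rho\le1$, the function $E$ maps the upper half-plane to the lower one. Therefore $\Psi$ maps the upper half-plane to itself, and
$$\Psi(w)=w+\text{const}+\int\frac{d\nu(t)}{t-w}.$$
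The measure $\nu$ is finite and positive. It has a positive continuous density on $(\alpha_-,\alpha_+)$, and otherwise only atoms.

We now use Biane's lemma [25]. It states that the right side of (10) maps
$$\Big\{w:\ \operatorname{Im}w>0,\ \ (1-y)\int|w-t|^{-2}d\nu(t)<y\Big\}$$
conformally onto the upper half-plane, and extends to a homeomorphism of the closures. A root of (10) with $x$ real and $\operatorname{Im}w>0$ lies on the boundary of this set, so it is unique. Stieltjes inversion gives the formula for $\zeta$.

Differentiating (10) gives
$$\partial_y\log E=-\partial_x\log\frac{E-1}{1+\beta^2E}.$$
Since $\partial_y\zeta+\partial_x\xi=0$ and $\xi$ vanishes for large $x$, the formula for $\xi$ follows.

If the boundary value of $w$ is real, it lies outside $(\alpha_-,\alpha_+)$. Then $E$ is real, and both densities are $0$ or $1$. The transition occurs where $(1-y)\int(w-t)^{-2}d\nu=y$. This is the equation $(1-y)\Psi'(w)=1$, which gives (12). ∎

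By (11), a frozen region has type $a_2$, $b_2$, $a_1$ or $b_1$ when $E$ lies in $(1,\infty)$, $(0,1)$, $(-\beta^{-2},0)$ or $(-\infty,-\beta^{-2})$, respectively. We note three consequences for $\tau=1$.

- For $a=b$, the curve is (12) with $\Psi=w(w-m)/\sqrt{w(w-m)+1/4}$. As $m\to1$ it becomes the arctic circle.
- For $b<a$ and $m\ge m_*$, the substitution $\beta E=\pm e^{r(z)}$ turns (10) into the lines $\partial_z\Phi=0$. This is an independent check of Theorem 1 at $\Delta=0$.
- For $b<a$ and $m<m_*$, the value $E=-\beta^{-2}$ is taken inside $(\alpha_+,m)$. Besides the four corners there is then a fifth frozen region, of type $a_1$, along the free side. For the weight ratio $2$ and aspect ratio $2$ of [11], the formulas give it a width of about $0.002N$. This is less than one lattice spacing at the simulated size.

## VI. Conclusions

We have answered the question of [11] on the limiting shapes for pDWBC in two parameter ranges.

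- For all $\Delta<1$, $a\ne b$ and $m\ge m_*$, the free energy is $\mathcal F_*$, and the arctic curve consists of the three arcs (3). The threshold (4) is sharp. For shorter lattices a macroscopic frozen region persists.
- At $\Delta=0$, the arctic curve and both edge densities are given by (10)–(12), for all weights and aspect ratios. This covers the free-fermion pDWBC simulations of [11].

For $\Delta\ne0$ we do not find the curve when $m<m_*$. This leaves out $a=b$, and also the simulation of [11] at $\Delta=-2$, whose aspect ratio is below the threshold. Freezing is proved at the level of densities, which does not exclude $o(N)$ stray paths. The inner boundaries of the antiferroelectric regions also remain to be determined.

## Appendix A: Proof of Lemma 1

Let $Z_n(\sigma,\delta)$ be the weight of the height functions on an $n\times n$ square that stay within $\delta n$ of the linear function of slope $\sigma$. Define
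$$S_v(\sigma)=\lim_{\delta\to0}\limsup_n n^{-2}\log Z_n(\sigma,\delta).$$
This function is bounded and upper semicontinuous.

Suppose first that $\sigma$ lies on the boundary of $[0,1]^2$. Then all but $O(\delta n^2)$ of the vertical edges, or of the horizontal edges, are in the same state. The entropy per site of such configurations vanishes as $\delta\to0$. Each has logarithmic weight $n^2\big(r(v)(\xi+\zeta-2\xi\zeta)+O(\delta)\big)$. This gives $S_v$ on the boundary, and shows that any single such configuration attains it.

Suppose next that $\sigma$ is interior. Partial height data extend to a height function exactly when
$$H(x',y')-H(x,y)\le(x-x')_++(y'-y)_+$$
for all pairs of points. Choose a large $k$ with $Z_k(\sigma,\delta)\ge e^{k^2(S_v(\sigma)-\delta)}$. Fill a much larger $n\times n$ square with $k\times k$ blocks, separated by corridors of width $C\delta k$, and leave a margin of width $C\delta n$.

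For $C=C(\sigma)$ large, any choice of configurations counted by $Z_k$ in the blocks extends across the corridors, after integer shifts of the heights. It also extends to any allowed boundary values within $\delta n$ of the linear function. So, for each such boundary condition and all large $n$, the total weight is at least $e^{n^2(S_v(\sigma)-O(C\delta))}$.

Finally, let $h$ be admissible. Almost every point is a point of differentiability of $h$ and a Lebesgue point of $S_v(\sigma(h))$. By Vitali's theorem, we can cover all but an arbitrarily small area by finitely many disjoint small squares. On each of them $h$ is as close to its tangent plane as the estimates above require.

Multiplying the upper estimates over these squares gives the first inequality of the lemma. For the second, use the block construction in the squares of interior slope, and keep $\lfloor Nh\rfloor$ everywhere else. The uncovered area contributes at most a constant per site. ∎

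## Appendix B: Proof of Lemma 3

*Exchange of rows.* Let $F_{\mu/\lambda}(v_1,\dots,v_k)$ be the weight of $k$ rows with $\lambda$ below and $\mu$ above, a path entering each row from the left. Independence of $k$ follows from
$$\sum_\mu F_\mu(u_1,\dots,u_N)\,F_{\mu/\lambda}(v_1,\dots,v_k)=G_\lambda(u_1,\dots,u_N;v_1,\dots,v_k).\tag{14}$$
The argument is of the type used in [17].

Work with $M$ columns. Reflect the $v$-rows in a horizontal line, complement their horizontal edges, and place them above the $u$-rows. They are now ordinary rows with $a$ and $b$ exchanged, empty on the left and occupied on the right. By the Yang–Baxter equation, a $u$-row and a $v$-row are exchanged by a crossing with weights
$$(a,b,c)=\big(s(2\gamma-u-v),\ s(u+v),\ s(2\gamma)\big).$$

Attach the block of all $Nk$ crossings on the right, with the $u$-lines leaving empty and the $v$-lines leaving occupied. If the $u$-lines also enter the block empty, it is frozen and has weight $\prod s(u_i+v_j)$. In every other term, some path crosses all $M$ columns in the $u$-rows. These terms vanish as $M\to\infty$, because straight vertices have weight less than one and the number of configurations is polynomial in $M$.

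Now move the block to the left. The $v$-lines then lie at the bottom, where they must be occupied throughout, with normalized weight one. Draw their parts inside the block as columns, and complement these edges. We obtain $k$ columns that are empty at the bottom and occupied at the top, with weights
$$\big(s(u+v),\ s(2\gamma-u-v),\ s(2\gamma)\big).$$
After division by $\prod s(u_i+v_j)$ these are the extra columns of $G_\lambda$. This proves (14).

*The determinant.* For $k=N$ the sum $\mathcal C$ is a DWBC partition function. Izergin's formula [2] gives
$$\mathcal C=\frac{\prod_{i,j}s(2\gamma-u_i-v_j)}{\prod_{i<j}s(u_i-u_j)\,s(v_i-v_j)}\,\det\big[\varpi(u_i+v_j)\big],\qquad\varpi(t)=\frac{s(2\gamma)}{s(t)\,s(2\gamma-t)} .$$
As in [3], $\varpi(t)=\int e^{(t-\gamma)x}\,\omega(dx)$. The measure $\omega$ is:

- $\sinh((\pi/2-\gamma)x)\,dx/\sinh(\pi x/2)$ for $|\Delta|<1$;
- $e^{-\gamma|x|}dx$ for $\Delta=-1$;
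- the masses $2e^{-\gamma|x|}$ on $2\mathbb Z$ for $\Delta<-1$.

For increasing $u_i$ and $v_j$, Andréief's identity gives
$$\det\big[\varpi(u_i+v_j)\big]=\int_{x_1<\dots<x_N}\det\big[e^{u_ix_j}\big]\det\big[e^{v_ix_j}\big]\prod_je^{-\gamma x_j}\,\omega(dx_j).$$
Both determinants in the integrand are positive. Moreover, $\omega$ lies between two constant multiples of $dx/\cosh\gamma x$, or of the masses $1/\cosh\gamma x$ on $2\mathbb Z$. We may therefore replace $\omega$ by this measure at a cost $e^{O(N)}$. A finer comparison with a solvable weight is used in [9].

The replacement turns $\varpi(t)$ into a multiple of $1/\vartheta(t)$ for $\Delta\ge-1$. For $\Delta<-1$ it gives a multiple of $\theta_4(\pi t/2\gamma)/\vartheta(t)$, by the Fourier series of the Jacobi function dn. The determinants of Cauchy and Frobenius evaluate both cases as
$$e^{O(N)}\,\frac{\prod_{i<j}\vartheta(u_i-u_j)\,\vartheta(v_i-v_j)}{\prod_{i,j}\vartheta(u_i+v_j)} .$$
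The Frobenius formula has one further factor $\theta_4$ of a real argument, which is bounded above and below. This proves (5). Coinciding parameters follow by continuity.

*Truncation.* In (14) we have $\max\lambda\le\max\mu$, so it suffices to treat $k=0$. Let $\beta<1$ bound the weights of straight vertices.

Suppose that the outermost path exits at column $n$. It has at least $n-N$ straight horizontal vertices, and $O(N)$ other vertices. Deleting it leaves a configuration on $N-1$ rows. The terms with $\max\lambda=n$ therefore contribute at most
$$\Big[C^N\binom{n+N}{N}\beta^{\,n}\Big]^2\,\mathcal C',$$
where $\mathcal C'$ is the corresponding sum with $N-1$ rows. By (5), $\mathcal C'\le C^N\mathcal C$. For $m_0$ large, the sum over $n>m_0N$ is less than $\mathcal C/2$. ∎
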